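\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\noi}{\noindent}

\theoremstyle{plain}
\newtheorem*{theoremA}{Theorem A}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definitionA}{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Regularity of biprojective curves via plane models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\setcounter{section}{-1}

\begin{abstract}
Lozovanu's theorem asserts that the ideal sheaf of a smooth curve
$C\subseteq\P^a\times\P^b$ $(a,b\geq 2)$ of bidegree $(d_1,d_2)$, whose two
projections are birational and nondegenerate, is
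$(d_2-b+1,d_1-a+1)$-regular. We give a short proof using only the trisecant
lemma, the conductor of a plane curve and the base point free pencil trick.
The statement needs a small correction: it fails for an explicit list of
bidegrees, in which one projection is a rational normal curve. We prove it in
all other cases.
\end{abstract}

\maketitle

\section*{Introduction}

In Mumford's terminology \cite{Mu}, a coherent sheaf $\mathcal{F}$ on $\P^r$ is
$m$-regular when $H^i(\mathcal{F}(m-i))=0$ for every $i>0$. Maclagan and Smith
\cite{MS} carried this notion over to toric varieties. For a product of two
projective spaces it reads as follows.

\begin{definitionA}
A coherent sheaf $\mathcal{F}$ on $\P^a\times\P^b$ is \emph{$(m,n)$-regular} if
\[
H^{u+v}(\P^a\times\P^b,\mathcal{F}(m-u,n-v))=0
\]
for all integers $u,v\geq 0$ with $u+v>0$.
\end{definitionA}

By Gruson, Lazarsfeld and Peskine \cite{GLP}, the ideal sheaf of a
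nondegenerate integral curve of degree $d$ in $\P^r$ is $(d-r+2)$-regular.
Lozovanu (Theorem A, \cite{Lo}) found the biprojective analogue for smooth
curves. Later, Lozovanu and Smith \cite{LS} bounded multigraded regularity in
terms of defining equations, and Cobb \cite{Co} treated integral curves in
arbitrary products of projective spaces. These results apply more widely, but
they do not recover the bound of \cite{Lo}. Our aim is an elementary proof of
that bound, in the following exact form.

\begin{theoremA}
Let $a,b\geq 2$, and let $C\subseteq\P^a\times\P^b$ be a smooth curve of
bidegree $(d_1,d_2)$ with nondegenerate birational projections. Its ideal sheaf
$\cI_C$ is $(d_2-b+1,d_1-a+1)$-regular if and only if neither of the following
holds:
\begin{enumerate}
\item[$(E_1)$] $d_1=a$ and $d_2\geq a(d_2-b+1)+2$;
\item[$(E_2)$] $d_2=b$ and $d_1\geq b(d_1-a+1)+2$.
\end{enumerate}
\end{theoremA}

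\noi The theorem is stated in \cite{Lo} with no exceptions, and in that form it
is false: a counterexample is the curve of bidegree $(2,4)$ in
$\P^2\times\P^4$ (Example \ref{ex}). The exceptions require $C$ to be rational
and $|a-b|\geq 2$, and they involve finitely many bidegrees for each $(a,b)$.
Even then, all the required vanishings hold except that of a single $H^2$. So
we prove every vanishing asserted in \cite{Lo} that is true.

The proof in \cite{Lo} adapts the method of Gruson--Peskine and Lazarsfeld
(see \cite{La}). It uses a monodromy theorem to construct a projection to
$\P^1\times\P^1$ with controlled singularities, and then bounds the regularity
of a vector bundle through exterior powers of its dual. Curves in the graph of
an automorphism are handled separately, by quoting \cite{GLP}.

We project instead from points \emph{on} the curve, which leaves $d_1-a$ and
$d_2-b$ unchanged, and we stop at $\P^2\times\P^1$, where the curve is still
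embedded. There the first factor gives a plane model, whose singularities may
be arbitrary, and the second gives a pencil. The rest is a computation with
line bundles on $C$, and no theorem of \cite{Lo}, \cite{GLP} or \cite{MS} is
used. The tools are classical. The use of plane models, adjoints and pencils to
prove that a linear series is complete goes back to Castelnuovo \cite{Ca}.
Double point divisors were applied to regularity by Mumford \cite{BM} and, for
inner projections, by Noma \cite{No} and Kwak--Park \cite{KP}. What is new, to
our knowledge, is the reduction to $\P^2\times\P^1$, the way the tools are
combined there, and the correction of the statement.

The reduction occupies \S 1, and curves in $\P^2\times\P^1$ are treated in
\S 2. Theorem A is deduced in \S 3, and \S 4 exhibits the exceptional curves.

\section{Notation and standard facts}

\noi (0.1). The ground field is $\mathbb{C}$, and $C$ is a smooth irreducible
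projective curve of genus $g$. Given $C\subseteq\P^a\times\P^b$, let $p_1,p_2$
be the projections of $C$ to the factors and $C_1,C_2$ their images. Put
$L_i=p_i^*\cO(1)$ and $d_i=\deg L_i$, and let $W_i\subseteq H^0(L_i)$ be the
linear system defining $p_i$. The curve has \emph{nondegenerate birational
projections} if each $p_i\colon C\to C_i$ is birational and neither $C_i$ lies
in a hyperplane. In that case
\[
e_1:=d_1-a\geq 0\qquad\text{and}\qquad e_2:=d_2-b\geq 0 .
\]

\smallskip
\noi (0.2). For $m,n\geq 0$ let $R_{m,n}$ be the image of the multiplication
map
\[
S^mW_1\otimes S^nW_2\longrightarrow H^0(\cO_C(m,n)).
\]
We call $C$ \emph{$(m,n)$-normal} if this map is onto. Since
$H^1(\cO_{\P^a\times\P^b}(m,n))=0$, this is the same as $H^1(\cI_C(m,n))=0$.

\smallskip
\noi (0.3). \emph{Trisecant lemma} (Chapter III, \S 1, \cite{ACGH}). If
$Y\subseteq\P^r$, $r\geq 3$, is a nondegenerate integral curve, possibly
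singular, then the line through two general points of $Y$ contains no third
point of $Y$.

\smallskip
\noi (0.4). \emph{The conductor of a plane curve} (Chapter IV, \cite{Se}). Let
$X\subseteq\P^2$ be an integral curve of degree $d$, with normalization
$\nu\colon C\to X$. There is an effective divisor $\Delta$ on $C$, possibly
zero, such that the subsheaf $\fc:=\nu_*\cO_C(-\Delta)$ of $\nu_*\cO_C$ is
contained in $\cO_X$, and
\[
K_C\simeq\nu^*\cO_X(d-3)\otimes\cO_C(-\Delta).
\]
In particular $2g\leq (d-1)(d-2)$.

\section{Inner projections}

This section shows that a factor can be lowered by one dimension without
changing $e_1$ or $e_2$. We state the result for the first factor; the second
is symmetric.

\begin{proposition}\label{proj}
Let $C\subseteq\P^a\times\P^b$ $(a,b\geq 2)$ have nondegenerate birational
projections, and let $x\in C$ be general. Let $p_1'\colon C\to\P^{a-1}$ be the
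morphism obtained by composing $p_1$ with the projection from $p_1(x)$. Then:
\begin{enumerate}
\item[$(i)$] $(p_1',p_2)$ embeds $C$ as a curve
$C'\subseteq\P^{a-1}\times\P^b$ of bidegree $(d_1-1,d_2)$.
\item[$(ii)$] If $a\geq 3$, then $C'$ has nondegenerate birational projections.
\item[$(iii)$] If $C'$ is $(m,n)$-normal, then so is $C$.
\end{enumerate}
\end{proposition}

\begin{proof}
$(i)$ Each $p_i$ is an isomorphism over the smooth locus of $C_i$. Hence the
fiber of $p_1$ through $x$ is the reduced point $x$, and the space
$W_1'\subseteq W_1$ of sections vanishing at $x$ generates $L_1(-x)$. This is
the linear system defining $p_1'$, and it has degree $d_1-1$.

We must check that every length two subscheme $\xi\subseteq C$ is embedded by
$p_1'$ or by $p_2$. Only finitely many $\xi$ are not embedded by $p_2$, since
they lie over the singular points of $C_2$. Each of them is embedded by $p_1$,
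because $(p_1,p_2)$ is an embedding, and so its image spans a line
$\ell_\xi\subseteq\P^a$. As $C_1$ is not a line, $p_1(x)$ lies on none of these
lines. The projection from $p_1(x)$ therefore embeds $\ell_\xi$, and $p_1'$
embeds $\xi$.

$(ii)$ A projection of a nondegenerate curve is nondegenerate. By (0.3), $p_1'$
is generically injective, hence birational onto its image.

$(iii)$ By hypothesis the image of $S^mW_1'\otimes S^nW_2$ is
$H^0(\cO_C(m,n)(-mx))$. So $R_{m,n}$ contains every section vanishing to order
at least $m$ at $x$. Choose $s\in W_1$ and $w\in W_2$ not vanishing at $x$, and
$t\in W_1$ with a simple zero at $x$. The sections
\[
s^{m-j}t^jw^n\in R_{m,n}\qquad (0\leq j<m)
\]
vanish at $x$ to the remaining orders $0,\dots,m-1$. Hence
$R_{m,n}=H^0(\cO_C(m,n))$.
\end{proof}

\section{Normality bounds in $\P^2\times\P^1$}

The projections of \S 1 end in $\P^2\times\P^1$, where normality can be checked
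directly.

\begin{proposition}\label{base}
Let $C\subseteq\P^2\times\P^1$ have bidegree $(d,k)$ with $d\geq 2$, and suppose
that $p_1$ is birational onto its image. Then $C$ is $(m,n)$-normal whenever
\[
d(m-d+3)>k\qquad\text{and}\qquad n\geq d-2 .
\]
\end{proposition}

\begin{proof}
Apply (0.4) to $X=C_1$ and $\nu=p_1$, and put $U=H^0(\cO_{\P^1}(n))$. Every
section of $\cO_X(m)$ extends to $\P^2$, so $R_{m,n}$ is the image of
$H^0(\cO_X(m))\otimes U$. In view of the exact sequence
\[
0\longrightarrow H^0(\cO_C(m,n)(-\Delta))\longrightarrow H^0(\cO_C(m,n))
\longrightarrow H^0(\cO_\Delta(m,n)),
\]
it suffices to show that $R_{m,n}$ contains the left term and maps onto the
right term. Set
\[
B:=L_1^{m}(-\Delta)\simeq K_C\otimes L_1^{m-d+3},
\qquad\text{so that}\qquad \nu_*B=\fc(m).
\]
The first hypothesis says that $\deg B>2g-2+k$. Therefore
\begin{equation}\label{van}
H^1(B\otimes L_2^{j})=0\qquad\text{for all } j\geq -1 .
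\end{equation}

\emph{The left term.} The pencil $V=H^0(\cO_{\P^1}(1))$ gives exact sequences
\[
0\longrightarrow B\otimes L_2^{j-1}\longrightarrow V\otimes B\otimes L_2^{j}
\longrightarrow B\otimes L_2^{j+1}\longrightarrow 0 .
\]
By \eqref{van} they are exact on global sections for $j\geq 0$. Taking
$j=0,\dots,n-1$, we see that $H^0(B)\otimes U$ maps onto
$H^0(B\otimes L_2^n)$, which is the left term. Since
$H^0(B)=H^0(\fc(m))\subseteq H^0(\cO_X(m))$, that term lies in $R_{m,n}$.

\emph{The right term.} Let $F$ be the scheme-theoretic fiber of $\nu$ over a
point $z\in X$. A line joining $z$ to another point of $X$ pulls back to a
divisor of degree $d$ on $C$ that contains $F$ and a further point. So $F$ has
length at most $d-1\leq n+1$. As $F$ is a subscheme of $\{z\}\times\P^1$, the
space $U$ of binary forms of degree $n$ maps onto $H^0(\cO_F(n))$. Since $\nu$
is finite, this says that
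\[
\cO_X(m)\otimes U\longrightarrow \nu_*\cO_C(m,n)
\]
is onto on the fiber at every $z$. By Nakayama's lemma it is a surjection of
sheaves. Reducing modulo $\fc$ gives a surjection
\[
(\cO_X/\fc)(m)\otimes U\longrightarrow \nu_*\cO_\Delta(m,n)
\]
of sheaves with finite support, and hence a surjection on global sections.
Finally, $H^0(\cO_X(m))$ maps onto $H^0((\cO_X/\fc)(m))$, because
$H^1(\fc(m))=H^1(B)=0$ by \eqref{van}. Thus $R_{m,n}$ maps onto
$H^0(\cO_\Delta(m,n))$.
\end{proof}

\section{Regularity bounds in $\P^a\times\P^b$}

Together, the two propositions give the following statement. It has no
exceptional cases, and Theorem A follows from it by counting degrees.

\begin{theorem}\label{normal}
Let $C\subseteq\P^a\times\P^b$ $(a,b\geq 2)$ have nondegenerate birational
projections. Then $C$ is $(m,n)$-normal for all $m\geq e_2$ and $n\geq e_1$.
Moreover $2g\leq e_jd_j$ for $j=1,2$.
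\end{theorem}

\begin{proof}
By symmetry we may assume $e_1\leq e_2$. Apply Proposition \ref{proj} to the
first factor $a-2$ times and to the second factor $b-2$ times. This embeds $C$
in $\P^2\times\P^2$ with bidegree $(e_1+2,e_2+2)$ and nondegenerate birational
projections. By (0.4), $2g\leq e_j(e_j+1)\leq e_jd_j$.

One more projection of the second factor gives a curve in $\P^2\times\P^1$ of
bidegree $(d,k)=(e_1+2,e_2+1)$, whose first projection is still birational. We
have $n\geq e_1=d-2$ and, since $m\geq e_2\geq e_1$,
\[
d(m-d+3)=d+d(m-e_1)\geq d+(m-e_1)=m+2>k .
\]
This curve is $(m,n)$-normal by Proposition \ref{base}. By Proposition
\ref{proj}$(iii)$, so is the original one.
\end{proof}

\begin{proof}[Proof of Theorem A]
Fix any $m\geq e_2+1$ and $n\geq e_1+1$. Let $u,v\geq 0$ with $i:=u+v>0$, and
write $(m',n')=(m-u,n-v)$. We determine when $H^i(\cI_C(m',n'))$ vanishes. For
$i=1$ it always does, by Theorem \ref{normal}.

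Let $i\geq 2$. The group $H^q(\cO_{\P^a}(m-u))$ can be nonzero only if $q=0$ or
$q=a<u$, and likewise on $\P^b$. So by the K\"unneth formula
$H^q(\cO_{\P^a\times\P^b}(m',n'))=0$ for $q\geq i$. The same holds for $q=i-1$:
indeed $H^a(\cO_{\P^a}(m-u))\neq 0$ forces $u\geq a+m+1\geq a+2$, and likewise
on $\P^b$, so a nonzero K\"unneth summand of degree $q>0$ has $q\leq i-2$.
Therefore
\[
H^i(\cI_C(m',n'))\simeq H^{i-1}(\cO_C(m',n')).
\]
This is zero for $i\geq 3$. For $i=2$ we have $m'+n'\geq e_1+e_2$, and there
are three cases.
\begin{itemize}
\item If $m',n'\geq 0$, then $m'\geq e_1$ or $n'\geq e_2$. So for some $j$ we
have $\deg\cO_C(m',n')\geq e_jd_j\geq 2g$, and the group vanishes.
\item If $n'<0$, then $n=1$ and $(m',n')=(m,-1)$. Hence $e_1=0$, which gives
$d_1=a$ and $g=0$. The group is $H^1(\cO_{\P^1}(am-d_2))$, and it is nonzero
exactly when $d_2\geq am+2$.
\item If $m'<0$, then symmetrically $m=1$, and the group is nonzero exactly
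when $d_1\geq bn+2$.
\end{itemize}
Thus $\cI_C$ fails to be $(m,n)$-regular if and only if
\begin{equation}\label{fail}
(\,n=1\text{ and }d_2\geq am+2\,)\qquad\text{or}\qquad
(\,m=1\text{ and }d_1\geq bn+2\,).
\end{equation}
For $(m,n)=(e_2+1,e_1+1)$ these are the conditions $(E_1)$ and $(E_2)$.
\end{proof}

\begin{remark}
Criterion \eqref{fail} covers the whole quadrant
$(d_2-b+1,d_1-a+1)+\mathbb{N}^2$. Outside the cases $(E_1)$ and $(E_2)$, the
sheaf $\cI_C$ is regular at every point of this quadrant. In case $(E_1)$ it is
still $(d_2-b+1,2)$-regular, and in case $(E_2)$ it is $(2,d_1-a+1)$-regular.
\end{remark}

\section{Examples}

We close by showing that the exceptions in Theorem A do occur. The first
computation is independent of the preceding sections.

\begin{example}\label{ex}
Embed $C=\P^1$ in $\P^2\times\P^4$ by
\[
[s:t]\longmapsto [s^2:st:t^2]\times[s^4:s^3t:s^2t^2:st^3:t^4].
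\]
Both projections are nondegenerate embeddings, and
$(d_2-b+1,d_1-a+1)=(1,1)$. The line bundle $\cO_{\P^2\times\P^4}(1,-1)$ has no
cohomology, so
\[
H^2(\cI_C(1,-1))\simeq H^1(\cO_C(1,-1))=H^1(\cO_{\P^1}(-2))\neq 0 .
\]
Hence $\cI_C$ is not $(1,1)$-regular.

In general, $(E_1)$ says that $d_1=a$ and $(a-1)(d_2-b)\leq b-a-2$. Every such
bidegree with $d_2\geq b$ is realized by the embedding of $\P^1$ given in an
affine coordinate by
\[
t\longmapsto[1:t:\dots:t^a]\times[1:t:\dots:t^{b-1}:t^{d_2}].
\]
Exchanging the factors realizes $(E_2)$.
\end{example}

\begin{remark}
In the arXiv version of \cite{Lo}, these cases are lost at the end of the proof
of Theorem 2.1. There $H^1(\cO_C(m,n))$ is identified with
$H^2(\mathcal{E}(m,n))$ for twists $\geq -1$, where $\mathcal{E}$ is the kernel
bundle in sequence (1) of that paper. For $n=-1$, however, the middle term of
the twisted sequence has a summand $\cO_{\P^1\times\P^1}(m,-2)$, whose $H^1$ is
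nonzero when $m\geq 0$. A twist by $-1$ is needed only if $d_1=a$ or $d_2=b$.
\end{remark}

\end{document}
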